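\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{Characterizing Operadic Monads by Their Distributive Laws}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Categorical semantics}
\keywords{Monad, distributive law, operad, verbal category, no-go theorem}

\usepackage{mathtools}
\crefname{theorem}{Thm.}{Thms}
\crefname{section}{\S}{\S\S}
\crefname{lemma}{Lem.}{Lems}
\crefname{proposition}{Prop.}{Props}
\crefname{corollary}{Cor.}{Cors}
\crefname{example}{Ex.}{Exs}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Fid}{\mathbf{F}_{\mathrm{id}}}
\newcommand{\Fbij}{\mathbf{F}_{\mathrm{bij}}}
\newcommand{\Finj}{\mathbf{F}_{\mathrm{inj}}}
\newcommand{\Fsurj}{\mathbf{F}_{\mathrm{surj}}}
\newcommand{\Fmonoinj}{\mathbf{F}_{\mathrm{m,inj}}}
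\newcommand{\Mnd}[1]{\mathrm{Mnd}(#1)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\drop}{\mathrm{drop}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\at}{at}

\begin{document}
\maketitle

\begin{abstract}
Fujii, Tsai, Montacute and Hasuo constructed a distributive law $ST\to TS$ for every $\W$-operadic monad $S$ and every $\W$-commutative monad $T$ on $\Set$, where $\W$ is a symmetric verbal category. We prove the converse and determine its exact range. The equivalence ``a monad is $\W$-operadic if and only if it distributes over every $\W$-commutative monad'' holds precisely when $\W$ consists of the bijections, the injections, the surjections, or all functions. The monad is not assumed to be finitary, and its distributive laws are arbitrary. For a finitary monad, one test monad suffices. For example, it distributes over the monad of countably supported probability distributions if and only if it is operadic for the injections, and then the law is unique. We also classify the monads that distribute over all affine monads, and those that distribute over all monads.
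\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph*{Combining monads}
Computational effects are modeled by monads~\cite{Moggi}, and two effects $S$ and $T$ can be combined into a monad $TS$ by a \emph{distributive law} $ST\to TS$~\cite{Beck}. When such a law exists, we say that $S$ \emph{distributes over} $T$. The standard way of finding one looks at how the equations of $S$ use their variables. Linear equations can be lifted along any commutative $T$. Equations that discard variables can be lifted if $T$ is also affine, and equations that copy variables if $T$ is also relevant~\cite{Gautam,ManesMulry,DPS}.

\subparagraph*{Canonical distributive laws}
Fujii, Tsai, Montacute and Hasuo~\cite{FTMH} turned these observations into one theorem. Its parameter is a \emph{verbal category} $\W$~\cite{Tronin}, a category of functions between finite ordinals that specifies which manipulations of variables are allowed. The basic examples are $\Fid$, $\Fmonoinj$, $\Fbij$, $\Finj$, $\Fsurj$ and $\F$. Their morphisms are, respectively, the identities, monotone injections, bijections, injections, surjections, and all functions. The main theorem of~\cite{FTMH} gives a \emph{canonical} law for a \emph{$\W$-operadic} monad $S$ and a \emph{$\W$-commutative} monad $T$, provided that $T$ is commutative or that the operad of $S$ has no operations of arity above one. The proviso is automatic when $\W\supseteq\Fbij$.

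\subparagraph*{The converse problem}
That theorem is a sufficient condition. As its authors stress, when it does not apply there may still be a law of some other shape. Such laws exist even over the finitely supported distribution monad (\cref{ex:finite}). It is therefore unclear whether operadicity is a real constraint on $S$ or only a requirement of one construction. Our main result answers this for every verbal category.

\begin{theorem}\label{thm:main}
For a verbal category $\W$, the following are equivalent.
\begin{bracketenumerate}
\item A monad on $\Set$ is $\W$-operadic if and only if it distributes over every $\W$-commutative monad.
\item $\W$ is one of $\Fbij$, $\Finj$, $\Fsurj$ and $\F$.
\end{bracketenumerate}
\end{theorem}

In (1) there is no size restriction on the monad. Its laws need not be canonical, and laws over different monads need not be related to each other.

\subparagraph*{Test monads (\cref{sec:finitary,sec:relevant,sec:prob})}
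The proof reads off the structure of $S$ from its laws over a few \emph{test monads}. Boolean-valued monads show that $S$ is finitary. After that, one monad is enough in each case: a monad $R$ of frame-valued partial elements, the monad $D$ of countably supported probability distributions, or the monad $V$ of countably supported valuations. All of them have infinitary operations, and the proofs play these off against the finite supports of $S$.

\subparagraph*{The other verbal categories (\cref{sec:other})}
For $\Fid$ and $\Fmonoinj$, the equivalence in \cref{thm:main}(1) fails, but we can identify the correct class of monads. This uses one more test monad, the monad $N$ of commutative idempotent magmas. The six basic cases are summarized below.
\begin{center}
\begin{tabular}{llll}
$\W$ & $\W$-commutative $T$ & $S$ distributes over all such $T$ iff & tests for finitary $S$\\ \hline
$\F$ & hyperaffine & $S$ is finitary & none\\
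$\Fsurj$ & commutative, relevant & $S$ is $\Fsurj$-operadic & $R$\\
$\Finj$ & commutative, affine & $S$ is $\Finj$-operadic & $D$\\
$\Fbij$ & commutative & $S$ is $\Fbij$-operadic & $V$\\
$\Fmonoinj$ & affine & $S$ is essentially unary & $D$ and $N$\\
$\Fid$ & arbitrary & $S$ has an $\Fid$-operad of arity $\le1$ & $V$ and $N$
\end{tabular}
\end{center}

\subparagraph*{Contributions and organization}
\begin{itemize}
\item We show that distributing over all hyperaffine monads forces finitarity (\cref{thm:finitary}).
\item We characterize $\Fsurj$-, $\Finj$- and $\Fbij$-operadicity of a finitary monad by a single distributive law (\cref{thm:relevant,thm:prob}). The laws over $D$ and $V$ are unique. As a consequence, the canonical law does not depend on the choice of an $\Finj$-operad (\cref{cor:choice}), which settles that case of a question in~\cite[Rem.~44]{FTMH}.
\item We classify the monads distributing over all monads and over all affine monads (\cref{thm:unary}). The first class is exactly the one singled out by the arity condition of~\cite{FTMH}. The second gives laws over noncommutative affine monads that the theorem of~\cite{FTMH} does not provide.
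\item We refute the equivalence for every remaining verbal category (\cref{prop:others}). We also show that the analogous converse for $T$ is false (\cref{prop:dual}).
\end{itemize}
The central arguments are in the main text, and the other proofs are in Appendix~\ref{sec:proofs}.

\subparagraph*{Related work}
Necessary conditions on $T$ are given in~\cite{PRSW}. They concern the preservation of equations by the canonical lifting of operations, whereas we allow arbitrary laws. Arbitrary laws are excluded by Plotkin's counterexample~\cite{VW} and by the no-go theorems of~\cite{KlinSalamanca,ZM}, which start from terms of $S$ and $T$ that satisfy particular identities. Linearity also separates existence from non-existence for laws of tree monads over a powerset monad~\cite{Blumensath}.

The closest result we know is due to Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW}. They prove that an accessible functor has a Kleisli law over the powerset monad iff it preserves weak pullbacks, and that the law is then unique. \Cref{thm:prob} is a probabilistic counterpart with a more restrictive conclusion. The first step of \cref{lem:positive}, which makes so many copies of a variable that one copy goes unused, is the idea behind their elementwise boundedness. Our rigid elements are a version of Joyal's generic elements~\cite{Joyal}. The description of $\Fsurj$-operadic monads by supports follows~\cite{SZ}, and hyperaffine monads are related to Boolean algebras in~\cite{Garner}. We also borrow standard tools from set theory: collapsing algebras, almost disjoint functions, and Ulam's matrix argument~\cite{Jech}.

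\section{Preliminaries}\label{sec:prelim}

We work in ZFC. All monads and endofunctors are on $\Set$. We write $\omega$ for the natural numbers, $n=\{0,\dots,n-1\}$, and $!_n\colon n\to1$. A monad $S$ preserves injections. The only case to check is $\emptyset\to X$ with $S\emptyset\neq\emptyset$, and there any map $X\to S\emptyset$ induces a retraction. Distributive laws $ST\to TS$ correspond to liftings of the monad $T$ to the category of $S$-algebras~\cite{Beck}.

\subsection{Operadic and Commutative Monads}

We recall the setting of~\cite{FTMH}, using the numbering of its extended version. Given $\beta\colon n'\to n$ and $\alpha_i\colon m'_i\to m_i$ for $i\in n$, the function
\[\textstyle\beta\star\vec\alpha\colon\sum_{j\in n'}m'_{\beta(j)}\to\sum_{i\in n}m_i\]
sends the $j$-th block into the $\beta(j)$-th block by $\alpha_{\beta(j)}$. A \emph{verbal category} is a wide subcategory $\W$ of $\F$ closed under $\star$. It is \emph{symmetric} if it contains $\Fbij$.

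A \emph{$\W$-operad} is a functor $O\colon\W\to\Set$ with a unit in $O_1$ and substitution maps $O_n\times\prod_iO_{m_i}\to O_{\sum_im_i}$ that are unital, associative, and equivariant with respect to $\star$. It induces a monad $\Mnd O$. The elements of $\Mnd OX$ are the classes $[p,\vec x]$ of pairs $p\in O_n$, $\vec x\colon n\to X$, under the equivalence relation generated by $(p,\vec x\alpha)\sim(\alpha p,\vec x)$ for $\alpha$ in $\W$. A monad isomorphic to some $\Mnd O$ is \emph{$\W$-operadic}. This property is preserved when $\W$ is enlarged, and for $\W=\F$ it means finitary \cite[Prop.~19, Rem.~15]{FTMH}.

For any monad $S$, the sets $Sn$ form a $\W$-operad under renaming and substitution. Every suboperad $O$ of it gives a monad morphism \cite[Prop.~57]{FTMH}
\begin{equation}\label{eq:counit}
\varepsilon\colon\Mnd O\to S,\qquad[p,\vec x]\mapsto S\vec x(p).
\end{equation}

Let $\psi^{(n)}\colon(TX)^n\to T(X^n)$ be the map that runs $n$ computations from left to right. The monad $T$ is \emph{$\W$-commutative} if
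\[\psi^{(m)}(\vec t\alpha)=T(X^\alpha)\bigl(\psi^{(n)}(\vec t\,)\bigr)\qquad\text{for all }\alpha\colon m\to n\text{ in }\W\text{ and }\vec t\in(TX)^n.\]
For the six basic categories, this is the condition in the second column of the table in \cref{sec:intro} \cite[Prop.~36]{FTMH}. Here \emph{affine} means $T1\cong1$, \emph{relevant} means $\psi^{(2)}(t,t)=T\Delta(t)$, and \emph{hyperaffine} means commutative, affine and relevant.

\begin{theorem}[{\cite[Thm.~42]{FTMH}}]\label{thm:FTMH}
Let $O$ be a $\W$-operad and $T$ a $\W$-commutative monad. If $T$ is commutative, or if $O_n=\emptyset$ for all $n>1$, then
$\delta[p,\vec t\,]=T(\vec x\mapsto[p,\vec x])(\psi^{(n)}(\vec t\,))$
defines a distributive law of $\Mnd O$ over $T$.
\end{theorem}

\subsection{Supports and Kleisli Laws}

Let $F$ be an endofunctor and $s\in FX$. For a function $f\colon X\to Y$, we write $f\cdot s$ for $Ff(s)$. A set $A\subseteq X$ \emph{supports} $s$ if $f\cdot s=g\cdot s$ whenever $f$ and $g$ agree on $A$. Let $\iota_A\colon X\to X\times2$ send $x$ to $(x,0)$ if $x\in A$ and to $(x,1)$ otherwise, and put $\iota=\iota_X$. We use the following standard facts.
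\begin{itemize}
\item $A$ supports $s$ iff $\iota\cdot s=\iota_A\cdot s$. (Compose with $[f,g]\colon X\times2\to Y$.)
\item If $A$ supports $s$, then $f(A)$ supports $f\cdot s$. If also $A\ne\emptyset$, then $s$ is in the image of $FA$. (Use a retraction onto $A$.)
\item If $A$ and $B$ support $s$, so does $A\cap B$. (Pass from $f$ to $g$ through the function equal to $f$ on $A$ and to $g$ elsewhere.)
\end{itemize}
The functor $F$ is finitary iff every element has a finite support~\cite{AMSW}. In that case $s$ has a least support $\supp s$. An element $p\in Fn$ has \emph{full support} if $\supp p=n$.

A \emph{Kleisli law} of $F$ over a monad $T$ is a natural transformation $\delta\colon FT\to TF$ compatible with the unit and multiplication of $T$. We write $f\colon X\kto Y$ for a map $X\to TY$, and regard functions as Kleisli maps through $\eta$. Given $\delta$, put
\[f\cdot s=\delta_Y(Ff(s))\in TFY,\]
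and define $f\cdot\xi$ for $\xi\in TFX$ by Kleisli extension. This agrees with the notation for functions and satisfies $(gf)\cdot s=g\cdot(f\cdot s)$. Moreover, $f\cdot s$ depends only on the restriction of $f$ to a support of $s$.

If $F=S$ is a monad and $\delta$ is a distributive law, then also
\begin{equation}\label{eq:monad}
f\cdot\eta^S(x)=T\eta^S(f(x)),\qquad f\cdot\mu^S(\sigma)=T\mu^S\bigl((s\mapsto f\cdot s)\cdot\sigma\bigr).
\end{equation}

\subsection{The Test Monads}

\begin{example}[frame-valued monads]\label{ex:frame}
Let $L$ be a nontrivial frame. Let $T_LX$ be the set of families $(t[x])_{x\in X}$ of pairwise disjoint elements of $L$. The unit $\eta(x)$ is $1$ at $x$ and $0$ elsewhere, and the extension of $f\colon X\kto Y$ sends $t$ to $y\mapsto\bigvee_xt[x]\wedge f(x)[y]$. Since $\psi^{(2)}(t,t')[x,y]=t[x]\wedge t'[y]$, this monad is commutative and relevant. We write $|t|=\bigvee_xt[x]$, and $\bot$ for the zero family. The elements with $|t|=1$ form a hyperaffine submonad.
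\end{example}

\begin{example}[$H_\kappa$ and $R$]\label{ex:collapse}
For an infinite cardinal $\kappa$, let $B_\kappa$ be the complete Boolean algebra of regular open subsets of $\kappa^\omega$, with $\kappa$ discrete. Every nonzero element of $B_\kappa$ contains one of the $\kappa$ many \emph{cones} given by finite sequences. For $a\in\kappa$ and $n\in\omega$, let $e_{a,n}$ be the clopen set of sequences in which $a$ first occurs at position $n$. Then
\begin{equation}\label{eq:matrix}
(e_{a,n})_{n\in\omega}\text{ is a partition of }1\text{ in }B_\kappa,\qquad e_{a,n}\wedge e_{a',n}=0\text{ for }a\ne a'.
\end{equation}
We let $H_\kappa$ be the hyperaffine submonad of $T_{B_\kappa}$ from \cref{ex:frame}.

Now let $B=B_{\omega_1}$, and let $L$ be the set of $\sigma$-ideals of $B$, that is, the down-sets closed under countable joins. Meets in $L$ are intersections, and the join of a family consists of the countable joins of elements of its union. So $L$ is a frame. Principal ideals embed $B$ in $L$, preserving finite meets and countable joins. If $b\in B$ lies below a join in $L$, then it lies below a countable subjoin. We put $R=T_L$.
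\end{example}

\begin{example}[$D$ and $V$]
Let $VX$ be the set of functions $t\colon X\to[0,\infty]$ that vanish outside a countable set, with values written $t[x]$. With the usual weighted sums and $0\cdot\infty=0$, this is a commutative monad. The functions of total mass $1$ form the commutative affine submonad $D$. Note that $D$ allows \emph{countable} supports.
\end{example}

\begin{example}[$N$]
Let $N$ be the affine monad presented by a binary operation $*$ with $x*y=y*x$ and $x*x=x$. Its elements are the \emph{reduced} trees: finite unordered binary trees with labeled leaves, in which no node has two equal immediate subtrees.
\end{example}

For each of these monads, $t\in TX$ has a set $\at t$ of \emph{atoms}: the points of nonzero weight, or the leaf labels in the case of $N$. The element $t$ comes from $TA$ iff $\at t\subseteq A$, and $\at(Tf(t))=f(\at t)$.

\begin{lemma}\label{lem:atoms}
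Let a finitary $F$ have a Kleisli law over one of these monads. Let $s\in FX$, $f\colon X\kto Y$ and $A\subseteq Y$. If $\at f(x)\subseteq A$ for all $x\in\supp s$, then $A$ supports every atom of $f\cdot s$.
\end{lemma}
\begin{proof}
If $\supp s\neq\emptyset$, then $s$ comes from $F(\supp s)$, so $f\cdot s$ comes from $TFA$. Suppose $\supp s=\emptyset$. The case $Y=\emptyset$ is trivial. Otherwise we may replace $f$ by a function, and then the only atom of $f\cdot s$ has empty support.
\end{proof}

\section{Hyperaffine Monads Detect Finitarity}\label{sec:finitary}

Hyperaffine monads are $\W$-commutative for every $\W$. The next theorem therefore reduces each of our classification problems to finitary monads.

\begin{theorem}\label{thm:finitary}
An endofunctor $F$ that has a Kleisli law over $H_\kappa$ for every infinite $\kappa$ is finitary.
\end{theorem}
\begin{proof}
Suppose that some element $s$ has no finite support, and let $\lambda$ be the least cardinality of a support of $s$. Restricting to such a support, we may assume $s\in F\lambda$. Choose a strictly increasing sequence $(\kappa_i)_{i<\lambda}$ of infinite cardinals with $\kappa_0\ge|F(\lambda\times\omega)|$, and let $\kappa$ be its supremum.

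There are functions $f_\alpha\colon\lambda\to\kappa$, for $\alpha<\kappa^+$, any two of which agree at fewer than $\lambda$ points. To define $f_\alpha$ recursively, write $\alpha$ as an increasing union $\bigcup_{i<\lambda}A_i$ with $|A_i|\le\kappa_i$, and choose $f_\alpha(i)\notin\{f_\beta(i)\mid\beta\in A_i\}$. If $\beta\in A_i$, then $f_\alpha$ and $f_\beta$ can agree only below $i$.

Fix a law over $H_\kappa$. Let $t_\alpha\colon\lambda\kto\lambda\times\omega$ send $i$ to $(i,n)$ with weight $e_{f_\alpha(i),n}$. Choose $r_\alpha\in F(\lambda\times\omega)$ and a cone $b_\alpha\le(t_\alpha\cdot s)[r_\alpha]$. There are at most $\kappa$ possible pairs $(r_\alpha,b_\alpha)$, so some $\alpha\ne\beta$ have the same pair $(r,b)$. Let $A$ be the set on which $f_\alpha$ and $f_\beta$ agree.

Let $h\colon\lambda\times\omega\kto\lambda\times2$ send $(i,n)$ to $(i,0)$ with weight $e_{f_\alpha(i),n}$, and to $(i,1)$ with the complementary weight. By \eqref{eq:matrix}, the composites with $t_\alpha$ and $t_\beta$ are functions:
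\[ht_\alpha=\iota,\qquad ht_\beta=\iota_A.\]
Choose $r'$ with $b\wedge(h\cdot r)[r']\ne0$. Then $r'$ is an atom of both $h\cdot(t_\alpha\cdot s)$ and $h\cdot(t_\beta\cdot s)$. Hence $\iota\cdot s=r'=\iota_A\cdot s$, so $A$ supports $s$. This contradicts $|A|<\lambda$.
\end{proof}

\section{A Test Monad for \texorpdfstring{$\Fsurj$}{Fsurj}-Operadicity}\label{sec:relevant}

\begin{theorem}\label{thm:relevant}
A finitary monad distributes over $R$ if and only if it is $\Fsurj$-operadic.
\end{theorem}

The main point is that every law over $R$ is \emph{strict}: a term becomes undefined as soon as one of its essential arguments does. For $Z\subseteq X$, let $\drop_Z\colon X\kto X$ send the elements of $Z$ to $\bot$ and fix the others.

\begin{lemma}[strictness]\label{lem:strict}
Let a finitary $F$ have a Kleisli law over $R$. If $s\in FX$ and $x\in\supp s$, then $\drop_{\{x\}}\cdot s=\bot$.
\end{lemma}
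\begin{proof}
For $U\in L$, let $k_U\colon X\kto X$ send $x$ to itself with weight $U$ and fix the other points. Then $k_Uk_{U'}=k_{U\wedge U'}$, $k_1=\id$ and $k_0=\drop_{\{x\}}$. Suppose $k_0\cdot s\ne\bot$. Choose $0\ne b\in B$ with $b\le|k_0\cdot s|$, and put
\[h(U)=b\wedge(k_U\cdot s)[s]\in L.\]
We have $h(1)=b$, and $h(0)=0$ by \cref{lem:atoms}. The composition formula gives $h(U)\wedge h(U')\le h(U\wedge U')$. Also $h$ is monotone. Indeed, if $U\le U'$ then $k_U=k_{U'}k_U$, so
\[\textstyle(k_U\cdot s)[s]=\bigvee_r(k_U\cdot s)[r]\wedge(k_{U'}\cdot r)[s].\]
Meeting both sides with $(k_U\cdot s)[s]$ removes all terms with $r\ne s$, which gives $(k_U\cdot s)[s]\le(k_{U'}\cdot s)[s]$.

Next, let $(c_i)_{i\in I}$ be a disjoint family in $B$, and write $c_J=\bigvee_{i\in J}c_i$ for the join in $L$. We claim:
\begin{equation}\label{eq:countable}
\textstyle h(c_I)\le\bigvee_{J\in\mathcal J}h(c_J)\quad\text{for some countable set $\mathcal J$ of finite subsets of $I$.}
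\end{equation}
Put $X'=(X\setminus\{x\})+I$. Let $t\colon X\kto X'$ send $x$ to $(c_i)_{i\in I}$. For $J\subseteq I$, let $g_J\colon X'\kto X$ send $J$ to $x$ and $I\setminus J$ to $\bot$. Both maps fix $X\setminus\{x\}$, and $g_Jt=k_{c_J}$.

Put $\xi=t\cdot s$. Since $b\le|g_\emptyset\cdot\xi|\le|\xi|$, there is a countable set $Q\subseteq FX'$ with $b\le\bigvee_{r\in Q}\xi[r]$. For $r\in Q$, the set $J_r=I\cap\supp r$ is finite, and $g_I\cdot r=g_{J_r}\cdot r$. Therefore
\[h(c_I)\wedge\xi[r]=b\wedge\xi[r]\wedge(g_{J_r}\cdot r)[s]\le h(c_{J_r}).\]
Taking the join over $r\in Q$ proves \eqref{eq:countable}.

Put $d_{a,m}=\bigvee_{n<m}e_{a,n}$. Applying \eqref{eq:countable} to $(e_{a,n})_{n\in\omega}$ shows that each $a<\omega_1$ has an $m$ with $h(d_{a,m})\ne0$. Fix an $m$ that works for uncountably many $a$, and let
\[\textstyle U(\alpha,\beta)=\bigvee_{\alpha\le a<\beta}d_{a,m}\in L\qquad(\alpha<\beta\le\omega_1).\]
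For fixed $\alpha$, the elements $c_a=d_{a,m}\wedge\neg\bigvee_{\alpha\le a'<a}d_{a',m}$, for $\alpha\le a<\omega_1$, are disjoint. They lie in $B$, since the inner joins are countable, and $\bigvee_{\alpha\le a<\beta}c_a=U(\alpha,\beta)$. So \eqref{eq:countable} gives a countable $\beta>\alpha$ with $h(U(\alpha,\omega_1))\le h(U(\alpha,\beta))$.

Iterating, we obtain $\alpha_0<\dots<\alpha_m<\omega_1$ with $h(U(\alpha_i,\omega_1))\le h(U(\alpha_i,\alpha_{i+1}))$ for $i<m$. Choose $a\ge\alpha_m$ with $h(d_{a,m})\neq0$. Since $d_{a,m}\le U(\alpha_i,\omega_1)$ for every $i$,
\[\textstyle h(d_{a,m})\le h\bigl(d_{a,m}\wedge\bigwedge_{i<m}U(\alpha_i,\alpha_{i+1})\bigr).\]
The argument on the right is a join of meets of $m+1$ elements $d_{a',m}$ with distinct indices $a'$. Each such meet is $0$, by \eqref{eq:matrix} and the pigeonhole principle. Hence $h(d_{a,m})\le h(0)=0$, a contradiction.
\end{proof}

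Strictness implies that supports are preserved by renaming and by substitution. The elements of full support then form the required operad; see Appendix~\ref{pf:relevant}.

\section{Test Monads for \texorpdfstring{$\Finj$- and $\Fbij$}{Finj- and Fbij}-Operadicity}\label{sec:prob}

\begin{theorem}\label{thm:prob}
Let $S$ be a finitary monad.
\begin{bracketenumerate}
\item $S$ distributes over $D$ if and only if it is $\Finj$-operadic.
\item $S$ distributes over $V$ if and only if it is $\Fbij$-operadic.
\end{bracketenumerate}
In each case there is at most one distributive law.
\end{theorem}

\begin{corollary}\label{cor:choice}
Let $\W$ be $\Finj$ or $\Fbij$. The law of \cref{thm:FTMH} for a $\W$-operadic monad $S$ over a $\W$-commutative monad does not depend on the operad $O$ or on the isomorphism $\Mnd O\cong S$.
\end{corollary}

We now establish the facts about functors on which these results rest. The operads are assembled in Appendix~\ref{pf:prob}.

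\subsection{Rigid Elements}

Fix a finitary functor $F$ with a Kleisli law over $D$. For $0<u<1$, let $b_u\colon X\kto X\times2$ send $x$ to $(x,0)$ with probability $u$ and to $(x,1)$ otherwise. For $s\in FX$, put $\varphi_s(u)=(b_u\cdot s)[\iota\cdot s]$.

\begin{lemma}[positivity]\label{lem:positive}
Let $s\in FX$, $f\colon X\kto Y$ and $\sigma\colon X\to Y$. If $f(x)[\sigma x]>0$ for all $x\in\supp s$, then $\sigma\cdot s$ is an atom of $f\cdot s$.
\end{lemma}
\begin{proof}
We first find $u$ with $\varphi_s(u)>0$. Let $c\colon X\kto X\times\omega$ send $x$ to $(x,n)$ with probability $2^{-n-1}$, and let $r$ be an atom of $c\cdot s$. The projection $\pi\colon X\times\omega\to X$ satisfies $\pi c=\id$, so $\pi\cdot r=s$. Since $\supp r$ is finite, it misses some $X\times\{n\}$. Let $q\colon X\times\omega\to X\times2$ replace the label $n$ by $1$ and all other labels by $0$. Then $qc=b_u$ for $u=1-2^{-n-1}$. As $q$ agrees with $\iota\pi$ on $\supp r$, we have $q\cdot r=\iota\cdot s$. Thus $\varphi_s(u)>0$.

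We can write $b_{vv'}=gb_v$, where $g(x,0)=b_{v'}(x)$ and $g(x,1)=(x,1)$. Since $g\iota=b_{v'}$, this gives $\varphi_s(vv')\ge\varphi_s(v)\varphi_s(v')$. So $\varphi_s(u^k)>0$ for all $k\geq1$.

Choose $v=u^k$ with $v\le f(x)[\sigma x]$ for all $x\in\supp s$. On $\supp s$, the map $f$ agrees with $g'b_v$, where $g'(x,0)=\sigma x$ and $g'(x,1)=(f(x)-v\,\eta(\sigma x))/(1-v)$. Define $g'(x,i)=\sigma x$ for the other $x$. Then $g'\iota=\sigma$, so $(f\cdot s)[\sigma\cdot s]\ge\varphi_s(v)>0$.
\end{proof}

Call $g\in FY$ a \emph{lift} of $s\in FX$ along $\pi\colon Y\to X$ if $\pi\cdot g=s$.

\begin{lemma}\label{lem:lifts}
Let $g$ be a lift of $s$ along $\pi$.
\begin{bracketenumerate}
\item If $f\colon X\kto Y$ satisfies $f(\pi y)[y]>0$ for all $y\in\supp g$, then $g$ is an atom of $f\cdot s$.
\item $\supp s=\pi(\supp g)$.
\item $2^{|\supp g|}\le1/\varphi_s(1/2)<\infty$.
\end{bracketenumerate}
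\end{lemma}
\begin{proof}
(1) We have $f\cdot s=(f\pi)\cdot g$. Apply \cref{lem:positive} to $f\pi$ and $\sigma=\id$.

(2) The inclusion $\subseteq$ always holds, so we may assume $\supp g\neq\emptyset$. Let $f(x)$ be uniform on $\pi^{-1}(x)\cap\supp g$ when this set is nonempty, and arbitrary otherwise. By (1) and \cref{lem:atoms}, $\pi^{-1}(\supp s)$ supports $g$.

(3) Write $b=b_{1/2}$. An atom $r$ of $b\cdot g$ projects to $g$, so $r=\iota\cdot g$ iff $\supp r\subseteq Y\times\{0\}$. The same holds for $s$. Since $b\pi=(\pi\times2)b$, part (2) gives $\varphi_g(1/2)=\varphi_s(1/2)$, and this number is positive by \cref{lem:positive}.

For $A\subseteq\supp g$, let $\theta$ be the permutation of $Y\times2$ that flips the label over $Y\setminus A$. Then $\theta b=b$ and $\theta\iota=\iota_A$, so $\iota_A\cdot g$ has probability $\varphi_g(1/2)$ under $b\cdot g$. These $2^{|\supp g|}$ elements have distinct supports by (2), and their probabilities sum to at most $1$.
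\end{proof}

\begin{definition}[rigid element]
An element $p$ is \emph{rigid} if, for every lift $g$ of $p$ along any $\pi$, the function $\pi$ is injective on $\supp g$.
\end{definition}

By \cref{lem:lifts}, every $s$ has a lift whose support has maximal size, and such a lift is rigid. Restricting it to a finite set, we can write $s=\vec x\cdot p$ with $p\in Fn$ rigid. If $\supp s\ne\emptyset$, we can take $p$ of full support.

A law has little freedom on rigid elements. Let $p\in FY$ be rigid, let $y\in\supp p$, and let $K$ be a set. For $k\in K$, let $j_k\colon Y\to Y+K$ rename $y$ to $k$. For $\nu\in TK$, let $c_\nu\colon Y\kto Y+K$ send $y$ to $\nu$. Both maps fix the other points of $Y$.

\begin{lemma}[splitting a variable]\label{lem:split}
Let $T$ be $D$ or $N$, and suppose that $F$ also has a Kleisli law over $T$. There is a natural transformation $w\colon T\to T$ such that
\[c_\nu\cdot p=T(k\mapsto j_k\cdot p)(w(\nu))\qquad\text{for all }K\text{ and }\nu\in TK.\]
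If $T=D$, then $w$ is the identity.
\end{lemma}
\begin{proof}
Let $\pi\colon Y+K\to Y$ send $K$ to $y$ and fix $Y$. As $T$ is affine, $\pi c_\nu=\id$, so every atom $r$ of $c_\nu\cdot p$ is a lift of $p$. By \cref{lem:atoms}, $y\notin\supp r$. By rigidity, $\supp r$ contains exactly one $k\in K$. Then $j_k\pi$ is the identity on $\supp r$, so $r=j_k\cdot p$.

The elements $j_k\cdot p$ have distinct supports. Hence there is a unique $w(\nu)$ satisfying the formula, and uniqueness gives naturality.

For $T=D$, naturality along maps $K\to2$ shows that $w(\nu)[k]=a(\nu[k])$ for a single function $a\colon[0,1]\to[0,1]$. Taking $K=3$ gives $a(u+v)=a(u)+a(v)$ whenever $u+v\le1$. Also $a(1)=1$. Such a function is monotone and fixes the rationals, so it is the identity.
\end{proof}

\subsection{Examples}

\begin{example}[no-go results]
The group monad has no Kleisli law over $D$, even as a functor. Indeed, $xy^{-1}$ is a lift of the neutral element, contrary to \cref{lem:lifts}(2). The finite powerset functor and the finitely supported distribution functor have no such law either, since $\eta(x)$ has lifts with arbitrarily large supports.
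\end{example}

\begin{example}[countable supports are needed]\label{ex:finite}
Let $S$ be presented by an associative and commutative operation $\vee$ with $(x\vee x)\vee y=x\vee y$. An element of $SX$ is a variable or a nonempty finite subset of $X$. The element $x\vee x$ has the lifts $x_0\vee\dots\vee x_n$ for all $n\geq1$. By \cref{lem:lifts}(3) and \cref{thm:FTMH}, $S$ is not $\Finj$-operadic.

Nevertheless, $S$ distributes over the monad of \emph{finitely} supported distributions. For distributions $t,t'$ on an $S$-algebra, let $t\vee t'$ be the point distribution at the join of the elements $a\vee a$ for $a\in\at t\cup\at t'$. The equations of $S$ hold, the construction is functorial, and $\eta$ is a homomorphism. So is $\mu$, because $\at\mu(\tau)=\bigcup_{t\in\at\tau}\at t$.
\end{example}

\section{The Exact Range of the Converse}\label{sec:other}

Call a monad \emph{essentially unary} if each of its elements has a support with at most one point.

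\begin{theorem}\label{thm:unary}
Let $S$ be a monad.
\begin{bracketenumerate}
\item $S$ distributes over every affine monad if and only if it is essentially unary.
\item $S$ distributes over every monad if and only if $S\cong\Mnd O$ for an $\Fid$-operad $O$ with $O_n=\emptyset$ for all $n>1$.
\end{bracketenumerate}
\end{theorem}

The monads in (2) are those of the form $SX=C+M\times X$, for a monoid $M$ acting on a set $C$. The exception and writer monads are the familiar special cases.

\begin{proposition}\label{prop:others}
Let $\W$ be a verbal category other than $\Fbij$, $\Finj$, $\Fsurj$ and $\F$. Then at least one of the following holds.
\begin{alphaenumerate}
\item The list monad, which is $\W$-operadic, fails to distribute over some $\W$-commutative monad.
\item Some finitary monad that is not $\W$-operadic distributes over every $\W$-commutative monad.
\end{alphaenumerate}
\end{proposition}

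See Appendices~\ref{pf:unary} and~\ref{pf:others} for the proofs. We can now deduce the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
\Cref{prop:others} shows that (1) implies (2). Conversely, let $\W$ be one of the four categories. All $\W$-commutative monads are then commutative, so a $\W$-operadic monad distributes over them by \cref{thm:FTMH}.

Suppose that $S$ distributes over every $\W$-commutative monad. It is finitary by \cref{thm:finitary}, which settles $\W=\F$. For $\W=\Fsurj$, $\Finj$ and $\Fbij$, the monads $R$, $D$ and $V$ respectively are $\W$-commutative. So $S$ is $\W$-operadic by \cref{thm:relevant,thm:prob}.
\end{proof}

One might expect the hypothesis on $T$ in \cref{thm:FTMH} to be forced in the same way. This fails already for $\W=\Fbij$ (Appendix~\ref{pf:dual}).

\begin{proposition}\label{prop:dual}
There is a finitary noncommutative monad over which every $\Fbij$-operadic monad distributes.
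\end{proposition}

\section{Conclusions and Future Work}

For $\Fbij$, $\Finj$, $\Fsurj$ and $\F$, operadicity is exactly the property of distributing over all $\W$-commutative monads, and these are the only verbal categories for which this is so. In these four cases, no other construction of distributive laws can cover a larger class of monads $S$ while applying to the same monads $T$.

Some classifications remain open. We have not described the monads that distribute over all $\W$-commutative monads when $\W$ lies outside the six basic cases. Nor have we described the monads $T$ over which all $\W$-operadic monads distribute. Finally, \cref{ex:finite} shows that laws over finitely supported distributions need a different answer from \cref{thm:prob}.

\appendix
\section{Proofs}\label{sec:proofs}

\subsection{Proof of \texorpdfstring{\cref{thm:relevant}}{the theorem on R}}\label{pf:relevant}

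The ``if'' direction is \cref{thm:FTMH}. Let a finitary $S$ distribute over $R$. If $x\in Z$, then $\drop_Z=\drop_Z\,\drop_{\{x\}}$. So \cref{lem:strict} gives
\begin{equation}\label{eq:drop}
\drop_Z\cdot s=\begin{cases}\bot&\text{if }Z\cap\supp s\ne\emptyset,\\ \eta^R(s)&\text{otherwise.}\end{cases}
\end{equation}
This has four consequences.
\begin{alphaenumerate}
\item $\supp(f\cdot s)=f(\supp s)$ for every function $f$, since $\drop_{\{y\}}f=f\,\drop_{f^{-1}(y)}$.
\item $\supp\eta^S(x)=\{x\}$, by the first equation of \eqref{eq:monad}.
\item $\supp\mu^S(\sigma)=\bigcup_{s\in\supp\sigma}\supp s$. By \eqref{eq:drop}, the Kleisli map $s\mapsto\drop_{\{x\}}\cdot s$ is $\drop_Z$ for $Z=\{s\mid x\in\supp s\}$. Now use the second equation of \eqref{eq:monad}.
\item An element $s\in SX$ with empty support comes from $S\emptyset$. Indeed, $\drop_X$ factors through $\emptyset$, so $\eta^R(s)=\drop_X\cdot s$ comes from $RS\emptyset$.
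\end{alphaenumerate}
By (a)--(c), the sets $O_n=\{p\in Sn\mid\supp p=n\}$ form an $\Fsurj$-suboperad. It remains to show that $\varepsilon$ in \eqref{eq:counit} is bijective.

Fix an enumeration $i_A\colon|A|\to X$ of each finite $A\subseteq X$. Factoring $\vec x$ through its image shows that every element of $\Mnd OX$ has the form $[p,i_A]$. Its image $i_A\cdot p$ determines $A$, which is its support. It then determines $p$, since $S$ preserves injections. Conversely, an element $s$ with support $A$ is $i_A\cdot p$ for some $p$, using (d) when $A=\emptyset$. This $p$ has full support by (a).\qed

\subsection{Proof of \texorpdfstring{\cref{thm:prob} and \cref{cor:choice}}{the theorem on D and V}}\label{pf:prob}

The ``if'' directions are \cref{thm:FTMH}. For the converses, let $\delta$ be a distributive law of $S$ over a $\W$-commutative monad $T$. Call $p\in Sn$ \emph{canonical} for $\delta$ if
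\begin{equation}\label{eq:canonical}
\vec t\cdot p=T(\vec x\mapsto\vec x\cdot p)\bigl(\psi^{(n)}(\vec t\,)\bigr)\qquad\text{for all }\vec t\colon n\kto X.
\end{equation}

The canonical elements form a $\W$-suboperad $O^\delta$. The unit is canonical by \eqref{eq:monad}, and closure under the action of $\W$ is the defining equation of $\W$-commutativity. For substitution, let $q\in Sn$ and $p_i\in Sm_i$ be canonical, and cut $\vec t$ into blocks $\vec t_i$ of lengths $m_i$. By \eqref{eq:monad} and \eqref{eq:canonical} for $q$,
\[\vec t\cdot q(p_0,\dots,p_{n-1})=T\bigl(\vec s\mapsto\mu^S(\vec s\cdot q)\bigr)\bigl(\psi^{(n)}((\vec t_i\cdot p_i)_{i\in n})\bigr).\]
Inserting \eqref{eq:canonical} for each $p_i$, and using the naturality and associativity of $\psi$, gives \eqref{eq:canonical} for the composite.

If $\varepsilon\colon\Mnd{O^\delta}\to S$ is surjective, then $O^\delta$ determines $\delta$ through \eqref{eq:canonical}. So in each case it suffices to describe $O^\delta$ without reference to $\delta$ and to prove that $\varepsilon$ is bijective.

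\subparagraph*{Laws over $D$: canonical means rigid}
Let $p\in Sn$ be rigid and $i\in\supp p$. Composing the formula of \cref{lem:split} with a Kleisli map $n+K\kto X$ shows that
\begin{equation}\label{eq:convex}
\vec t\mapsto\vec t\cdot p\text{ preserves countable convex combinations in the argument }t_i.
\end{equation}
The right side of \eqref{eq:canonical} has the same property. Neither side depends on the arguments outside $\supp p$, and they agree when $\vec t$ is a function. Hence $p$ is canonical.

Conversely, let $p$ be canonical, and let $g\in SY$ be a lift of $p$ along $\pi$ with $\supp g\ne\emptyset$. By \cref{lem:lifts}(1), $g$ is an atom of $\vec t\cdot p$ for a suitable $\vec t\colon n\kto Y$. By \eqref{eq:canonical}, $g=\vec x\cdot p$ for some function $\vec x$. So $|\supp g|\le|\supp p|$, and $\pi$ is injective on $\supp g$ by \cref{lem:lifts}(2). Hence $p$ is rigid.

\subparagraph*{Rigid representatives are unique}
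Let $p\in Sn$ and $p'\in Sn'$ be rigid of full support, with $\vec x\cdot p=\vec x'\cdot p'=s$. We claim:
\begin{equation}\label{eq:unique}
\text{there is a bijection }\alpha\colon n\to n'\text{ with }\alpha\cdot p=p'\text{ and }\vec x'\alpha=\vec x.
\end{equation}
By \cref{lem:lifts}(2), both $\vec x$ and $\vec x'$ have image $\supp s$. If this set is empty, then $n=n'=0$, and $p=p'$ because $S$ preserves injections.

Otherwise let $f\colon X\kto n'$ send each $x\in\supp s$ to the uniform distribution on its fiber under $\vec x'$. By \cref{lem:lifts}(1), $p'$ is an atom of $f\cdot s=(f\vec x)\cdot p$. Since $p$ is canonical, $p'=\alpha\cdot p$ for some $\alpha$ with $\vec x'\alpha=\vec x$. The map $\alpha$ is surjective because $p'$ has full support, and injective because $p'$ is rigid.

\subparagraph*{Proof of (1)}
Here $\W=\Finj$, and $O^\delta$ consists of the rigid elements. The map $\varepsilon$ is surjective since every element has a rigid lift in some $Sn$. For $X=\emptyset$ it is the identity of $S\emptyset$. Otherwise fix $x_0\in X$ and consider $[p,\vec x]$ with $p\in O^\delta_n$.

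If $\supp p\ne\emptyset$, then $p=i\cdot p_0$ for an injection $i$ and some $p_0$ of full support. This $p_0$ is rigid, since its lifts are lifts of $p$, and $[p,\vec x]=[p_0,\vec xi]$. On classes of this kind, $\varepsilon$ is injective by \eqref{eq:unique}.

If $\supp p=\emptyset$, the image of $p$ in $S(n+1)$ is supported by the new point. So it comes from some $p_0\in S1$, which has empty support and is therefore rigid by \cref{lem:lifts}(2). Sending the new point to $x_0$ gives $[p,\vec x]=[p_0,x_0]$. On classes of this kind, $\varepsilon$ is injective because $x_0\cdot p_0$ determines $p_0$.

The two kinds have disjoint images, since exactly those of the second kind have empty support. So $\varepsilon$ is bijective.

\subparagraph*{Proof of (2)}
Let $\delta$ be a law over $V$. If $f\colon X\kto Y$ takes values in $DY$, then ${!}f={!}$, where $!$ denotes the functions to $1$. So $f\cdot s$ has total mass $1$, and $\delta$ restricts to a law over $D$. The results above apply to this restriction. We show that $p\in Sn$ is canonical for $\delta$ iff it is rigid of full support.

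Let $p$ be rigid of full support. Then \eqref{eq:convex} holds for all $\vec t\colon n\to VX$, since the formula of \cref{lem:split} can also be composed with Kleisli maps of $V$. Let $z_i\colon n\kto n$ send $i$ to $0\in Vn$, and let $d_i$ send $i$ to $2\eta(i)$, both fixing the other points. By \eqref{eq:convex},
\[\eta(p)=\tfrac12(z_i\cdot p)+\tfrac12(d_i\cdot p).\]
So $p$ is the only possible atom of $z_i\cdot p$. It is excluded by \cref{lem:atoms}, and therefore $z_i\cdot p=0$.

It follows that $\vec t\cdot p=0$ whenever $t_i=0$, since then $\vec t=\vec t\,z_i$. With \eqref{eq:convex}, this makes $\vec t\cdot p$ homogeneous in $t_i$ for scalars in $[0,1]$, and by inversion for all finite scalars. It is then countably additive in $t_i$, because $\sum_kv_k=\sum_k2^{-k-1}(2^{k+1}v_k)$. Every element of $VX$ is a countable sum of finite multiples of point masses. Hence $p$ is canonical.

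Conversely, a canonical $p$ is canonical over $D$, hence rigid. It satisfies $z_i\cdot p=0\neq\eta(p)$ for every $i$, so it has full support.

Finally, if $s\in SX$ has empty support, then $\eta(s)=0\cdot s$, where the zero map $X\kto X$ factors through $\emptyset$. So $s$ comes from $S\emptyset$. Thus every element of $SX$ has a rigid lift of full support, and $\varepsilon$ is surjective. It is injective by \eqref{eq:unique}.\qed

\subparagraph*{Proof of \cref{cor:choice}}
Identify $S$ with $\Mnd O$. \Cref{thm:FTMH} gives a law over the test monad $D$ or $V$, and this is the unique law $\delta$. Each $[p,\id_n]$ with $p\in O_n$ is canonical for it, so lies in $O^\delta_n$.

Now let $T$ be any $\W$-commutative monad. The laws over $T$ built from $O$ and from $O^\delta$ both satisfy \eqref{eq:canonical} for the elements $[p,\id_n]$. Every element of $STX$ is $S\vec t\,[p,\id_n]$ for some $p$ and $\vec t$, so the two laws coincide.\qed

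\subsection{Proof of \texorpdfstring{\cref{thm:unary}}{the theorem on unary monads}}\label{pf:unary}

\subparagraph*{Necessity in (1)}
By \cref{thm:finitary}, $S$ is finitary, and it has laws over $D$ and $N$. Suppose it is not essentially unary. Then there is a rigid $p$ whose support contains two distinct points $y$ and $z$.

Apply \cref{lem:split} over $N$ to $y$ and to $z$, with $\nu=0*1\in N2$. This gives $a,b\in N2$, respectively. By naturality, both are invariant under the transposition of $2$, so neither is a leaf.

Take four new points $y_0,y_1,z_0,z_1$. Let $p_{ij}$ be $p$ with $y$ renamed to $y_i$ and $z$ to $z_j$. These four elements have distinct supports. Consider the Kleisli map that sends $y$ to $y_0*y_1$ and $z$ to $z_0*z_1$. Computing its action on $p$ by splitting the variables in either order gives
\[a\bigl(b(p_{00},p_{01}),\,b(p_{10},p_{11})\bigr)=b\bigl(a(p_{00},p_{10}),\,a(p_{01},p_{11})\bigr).\]

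On each side, two reduced trees with disjoint sets of labels are substituted into a reduced tree on two variables. Such a substitution is injective on reduced trees, by induction, because a reduced tree that is not a leaf contains both variables. So both sides are reduced. On the left, every pair of sibling leaves is $\{p_{i0},p_{i1}\}$ for some $i$. On the right, every such pair is $\{p_{0j},p_{1j}\}$ for some $j$. Both trees have sibling leaves, so they differ, a contradiction.

\subparagraph*{Sufficiency in (1)}
Let $S$ be essentially unary. Every element of $SX$ is $u(x)$ with $u\in S1$, or a constant $c\in S\emptyset$. If $u(x)=v(y)$, then $u=v$, and this element has empty support unless $x=y$. If $u(x)=c$, then $u$ is the image of $c$ in $S1$. Hence $S$ is presented by these unary operations and constants, with the unit law and equations of the forms
\[u(v(x))=v'(x),\qquad u(c)=c',\qquad u(x)=u(y),\qquad u(x)=c.\]

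Let $T$ be affine. For an $S$-algebra $A$, interpret $u$ on $TA$ by $T(u_A)$ and $c$ by $\eta(c_A)$. The unit law and the first two kinds of equation hold by functoriality and naturality of $\eta$. The last two kinds hold because $T1\cong1$, so $T$ sends a constant map with value $a$ to the constant map with value $\eta(a)$. For $A=\emptyset$, note that $T\emptyset\subseteq T1$ has at most one element. The construction is functorial, and $\eta$ and $\mu$ are homomorphisms by naturality and the unit law. So $T$ lifts to $S$-algebras.

\subparagraph*{Proof of (2)}
Sufficiency is \cref{thm:FTMH}. If $S$ distributes over every monad, then it is essentially unary by (1). By Appendix~\ref{pf:prob}, it is induced by an $\Fbij$-operad $O$ of elements of full support. So $O_n=\emptyset$ for $n>1$. The objects $0$ and $1$ have no nontrivial permutations, so the underlying $\Fid$-operad induces the same monad.\qed

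\subsection{Proof of \texorpdfstring{\cref{prop:others}}{the proposition on other verbal categories}}\label{pf:others}

\subparagraph*{Reduction to two cases}
Closure under $\star$ implies that $\W$ is closed under sums of maps. It also implies closure under restricting $\beta$ to $\beta^{-1}(A)\to A$: take $\beta\star(\id_{m_i})_i$ with $m_i=1$ for $i\in A$ and $m_i=0$ otherwise. In particular, $!_k\in\W$ whenever some map in $\W$ has a fiber of size $k$. Also, $\W$ is symmetric iff it contains the transposition of $2$.

Suppose that $\W$ contains a non-surjective map. Then it contains $!_0$, and hence $\Fmonoinj$. If it also contains a non-injective map, it contains $!_2$ and therefore ${!_2}\star(\id_2)=(0,1,0,1)$. Precomposing with a monotone injection gives the transposition, so $\W=\F$. If instead all its maps are injective, then $\W=\Fmonoinj$ or $\W=\Finj$, since a non-monotone injection restricts to the transposition.

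For $\Fmonoinj$, alternative (a) holds by \cref{thm:unary}(1). So we may assume $\W\subseteq\Fsurj$. A symmetric $\W\subseteq\Fsurj$ containing $!_2$ is $\Fsurj$, and one containing only injections is $\Fbij$. Two cases remain:
\begin{romanenumerate}
\item $\W$ is symmetric, $!_2\notin\W$, and $!_n\in\W$ for some $n\ge3$;
\item $\W$ is not symmetric.
\end{romanenumerate}

\subparagraph*{Two non-operadic monads}
Let $S_1$ be presented by binary operations $m,m'$ with $m(x,x)=m'(x,x)$. Let $S_2$ be presented by a binary operation $m$ with $m(x,y)=m(y,x)$. In both theories, equal terms have the same depth and the same variables.

Suppose that one of these monads is $\Mnd O$ for a $\W$-operad $O$. As $\W\subseteq\Fsurj$, the image of $\vec x$ is an invariant of the class $[p,\vec x]$. So for $p\in O_k$, the term $[p,\id_k]$ involves all $k$ variables. Renaming preserves depth. Hence every representative of a term of depth one has arity $1$ or $2$, and the arity is $2$ if the term has two distinct variables.

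In case (i), consider $S_1$. We can write $m(0,1)=[p,\id_2]$ and $m'(0,1)=[p',\id_2]$, and then $[p,(0,0)]=[p',(0,0)]$. The only maps of $\W$ among the objects $1$ and $2$ are bijections. So $p'$ is a permutation of $p$, and $m'(0,1)$ equals $m(0,1)$ or $m(1,0)$. This is false, so $S_1$ is not $\W$-operadic.

In case (ii), consider $S_2$. The only map $2\to2$ in $\W$ is the identity, so $m(0,1)$ has a single representative $(p,\vec x)$. Transposing the variables changes $\vec x$ but fixes $m(0,1)$. So $S_2$ is not $\W$-operadic.

\subparagraph*{Case (i)}
We show that $S_1$ distributes over every $\W$-commutative $T$, which gives (b). Such a $T$ is commutative. Write $\otimes$ for $\psi$, and $\|t\|=T{!}(t)$. The commutative monoid $T1$ acts on each $TX$. Put $d=n-1$, and let $\Delta_k\colon X\to X^k$ be the diagonal.

Since $!_n\in\W$, we have $t^{\otimes n}=T\Delta_n(t)$. Projecting to $k$ coordinates, for $1\le k\le n$, gives $\|t\|^{n-k}t^{\otimes k}=T\Delta_k(t)$. In particular $\|t\|^dt=t$. Multiplying by $\|t\|^{k-1}$ then gives $t^{\otimes k}=\|t\|^{k-1}T\Delta_k(t)$. Define
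\[\rho(t)=T\pi_0(t^{\otimes d})=\|t\|^{d-1}t,\]
where $\pi_0$ is the first projection. The preceding identities yield
\[t^{\otimes d}=T\Delta_d(\rho t),\qquad\rho t\otimes\rho t=\|t\|^{2d-1}T\Delta_2(t)=T\Delta_2(\rho t).\]

The map $\rho$ is natural and preserves $\eta$. Writing $f^\dagger$ for Kleisli extension and using commutativity,
\[\rho(f^\dagger t)=T\pi_0\bigl((f^{\otimes d})^\dagger(t^{\otimes d})\bigr)=T\pi_0\bigl((f^{\otimes d}\Delta_d)^\dagger(\rho t)\bigr)=(\rho f)^\dagger(\rho t).\]
So $\rho$ is a monad endomorphism of $T$.

For an $S_1$-algebra $A$, define $m_{TA}(t,t')=Tm_A(\rho t\otimes\rho t')$, and likewise for $m'$. The axiom holds because $\rho t\otimes\rho t=T\Delta_2(\rho t)$. The construction is functorial and $\eta$ is a homomorphism. As $\mu$ is monoidal and $\mu\circ T\rho\circ\rho=\rho\circ\mu$, we also have
\[\mu\bigl(m_{TTA}(\tau,\tau')\bigr)=Tm_A\bigl(\rho\mu\tau\otimes\rho\mu\tau'\bigr)=m_{TA}(\mu\tau,\mu\tau').\]
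Thus $T$ lifts to $S_1$-algebras.

\subparagraph*{Case (ii)}
Regard words over $\{0,1\}$ as functions $v\colon k\to2$. Let $\approx$ be the equivalence relation generated by $v\approx v\alpha$ for $\alpha$ in $\W$. It is a congruence for concatenation, because $\W$ is closed under sums. Equivalent words contain the same letters.

Suppose first that $01\approx10$. Let $T$ be $\W$-commutative and $t_0,t_1\in TX$. For a word $v$ of length $k$ and positions $i_0,i_1$ with $v(i_0)=0$ and $v(i_1)=1$, put
\[\Psi(v,i_0,i_1)=T\langle\pi_{i_0},\pi_{i_1}\rangle\bigl(\psi^{(k)}(t_{v(0)},\dots,t_{v(k-1)})\bigr).\]
By $\W$-commutativity, $\Psi(v\alpha,i_0,i_1)=\Psi(v,\alpha i_0,\alpha i_1)$. Since each $\alpha$ is surjective, positions can be carried along a zigzag in either direction. So $\Psi(01,0,1)=\Psi(10,1,0)$, which says that $T$ is commutative. The monad $S_2$ is induced by the $\Fbij$-operad of unordered binary trees, so it distributes over $T$ by \cref{thm:FTMH}. This gives (b).

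Suppose now that $01\not\approx10$, and let $G$ be the monoid of words modulo $\approx$. For $\alpha\colon k\to l$ in $\W$, closure under $\alpha\star(\id)_i$ gives $g_{\alpha(0)}\cdots g_{\alpha(k-1)}=g_0\cdots g_{l-1}$ for all $g_i\in G$. So the writer monad $T=G\times(-)$ is $\W$-commutative. We show that it does not lift to monoids, which gives (a).

Assume that it lifts, and write $\circ$ for the lifted multiplication, whose unit is $(1,1)$. Fix $g\in G$. By naturality in the monoid $A$, there is a word $w$ in two letters with $(g,a)\circ(1,c)=(g,w(a,c))$ for all $a,c\in A$. The first component is $g$ by naturality along $A\to1$. The unit law gives $w(a,1)=a$, so $w(a,c)=c^iac^j$ for some $i,j$. Associativity gives
\[c^ib^iab^jc^j=(bc)^ia(bc)^j\]
in the free monoid on $a,b,c$. Hence $i=0$ and $j\le1$. Thus $(g,a)\circ(1,c)$ is $(g,a)$ or $(g,ac)$. Symmetrically, $(1,c)\circ(g,a)$ is $(g,a)$ or $(g,ca)$.

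Take $A=T1=(G,\circ)$. The multiplication $G\times G\to G$ of the monad is a homomorphism. Applying it to $(g,1)\circ(1,h)$ and to $(1,g)\circ(h,1)$ gives
\[g\circ h\in\{g,gh\}\cap\{h,hg\}.\]
For the classes $g$ and $h$ of the two letters, the elements $g,h,gh,hg$ are distinct. This is a contradiction.\qed

\subsection{Proof of \texorpdfstring{\cref{prop:dual}}{the proposition on the dual converse}}\label{pf:dual}

Let $TX$ be the set of finite rational affine combinations of elements of $X+\{c_0,c_1\}$. This is the monad of rational affine spaces with two constants. It is not commutative, because the constants are distinct. Let $O$ be an $\Fbij$-operad and $A$ an $O$-algebra. We define an $O$-algebra structure on $TA$.

Suppose first that $O_0=\emptyset$. Regard $TA$ as a vector space with origin $c_0$ and basis $A+\{c_1\}$. Extend each operation multilinearly from $A$. Unary operations fix $c_1$, and operations of higher arity vanish when some argument is $c_1$. Without nullary operations, a composite is unary only if all its factors are. So the axioms of an $O$-algebra hold on basis vectors, and hence everywhere. The map $\mu$ is linear and fixes $c_1$. It commutes with the operations on basis vectors, so it is a homomorphism.

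Suppose now that $e\in O_0$, and put $v_j=c_j-e_A$. Every element of $TA$ is uniquely $t+v$, where $t$ is an affine combination of elements of $A$ and $v$ lies in the span of $v_0$ and $v_1$. Define
\[\textstyle p(t_0+v^{(0)},\dots,t_{n-1}+v^{(n-1)})=p(t_0,\dots,t_{n-1})+\sum_iv^{(i)},\]
where $p$ on the right is the multi-affine extension of $p_A$. This is an $O$-algebra, since substitution and permutation use each argument exactly once. Its operations are multi-affine and commute with translation by $v_0$ and $v_1$ in each argument. The map $\mu$ is affine and carries the translations $v_j$ of $TTA$ to those of $TA$. It commutes with the operations on the generators $TA\subseteq TTA$, so it is a homomorphism.

In both cases the construction is functorial and $\eta$ is a homomorphism. Thus $T$ lifts to the algebras of $\Mnd O$.\qed

\end{document}
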